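# Bayesian cluster analysis: Frequentist coverage of credible balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Uncertainty about a clustering is often reported through a credible ball, the set of partitions close to a point estimate. Whether a 95% credible ball contains the true partition 95% of the time was asked when these balls were introduced. We answer this question for conjugate Gaussian location-scale mixtures fitted to data from a finite Gaussian mixture. Under the variation of information, the limiting coverage is at least the nominal level for a class of priors that includes Dirichlet processes, Pitman-Yor processes and overfitted mixtures. For the Dirichlet process with a gamma prior on its mass, the coverage is exact and the radius is asymptotically the smallest possible. These statements hold at each truth with a unique, nondegenerate population clustering, and, with no such condition, on average over any continuous distribution of truths. With a fixed mass, the coverage tends to one at every credible level. Under Binder's loss, it can tend to zero.

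## 1 Introduction

A Bayesian mixture model gives a posterior distribution over the partitions of a data set. Wade and Ghahramani (2018) proposed to summarize it by the partition minimizing the expected variation of information (VI) of Meilă (2007), together with the smallest ball around that partition having a prescribed posterior probability. The same construction applies to the loss of Binder (1978).

In the published discussion, Yoo (2018) asked whether these balls are also confidence sets. We take up this problem in two parts: 1) Does a credible ball contain the true partition with the stated probability? 2) How does the answer depend on the prior and the loss?

There is reason for doubt. Nonparametric credible sets can have vanishing coverage (Cox, 1993; Freedman, 1999), and Dirichlet process (DP) mixtures can be inconsistent for the number of clusters (Miller and Harrison, 2014). Moreover, overlapping components leave a positive fraction of the labels uncertain at every sample size $N$. The radius does not shrink, and coverage is decided by terms of order $N^{-1/2}$.

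The closest theory concerns the weight of superfluous components. Rousseau and Mengersen (2011) studied it for overfitted mixtures. Ascolani (2026) bounded it by $N^{-1/2+o(1)}$ for DP location mixtures with a compact parameter space. A bound of this size leaves coverage undetermined. Conformal methods address other targets, namely a posterior draw (Bariletto, Ho and Rinaldo, 2025) or the label of one observation (Hur, Nath and Allen, 2026). We know of no earlier coverage theorem for these credible balls.

We show that the VI protects against superfluous clusters. If they hold a small fraction $x$ of the observations, they bias the remaining clusters by $O(x)$, but add at least $x\log(1/x)$ to the distance from the centre. So whenever they matter, they enlarge the ball. This gives valid coverage for a large class of priors without determining how much weight the superfluous clusters receive. Binder's loss has no such protection.

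Section 2 describes the setting. Section 3 states the results for the VI, and Section 4 treats Binder's loss. Section 5 checks the assumptions in examples. The main proofs are collected in the Supplementary Material.

## 2 Review

### 2.1 Bayesian mixtures and the true partition

Let $\varphi_\theta$ be the normal density on $\mathbb R^d$ with parameter $\theta=(\mu,\Sigma)\in\mathbb R^p$. The model for the data $\mathcal D=(y_1,\dots,y_N)$ is

$$P=\sum_j w_j\delta_{\theta_j},\qquad \Pr(c_n=j\mid P)=w_j,\qquad y_n\mid c_n,P\sim\varphi_{\theta_{c_n}},$$

independently over $n$. The labels define a partition $\mathbf c$. The atoms are i.i.d. from a base measure $P_0$ with density $p_0$, and are independent of the weights $w_1\ge w_2\ge\cdots$, which sum to one. Either $P_0$ is normal-inverse-Wishart, or $\Sigma$ is diagonal and $P_0$ is a product of normal-inverse-gamma laws. We write $\Pi$ for the prior.

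Under the true law $\mathbb P$, the pairs $(c_n^\circ,y_n)$ are i.i.d. from a mixture of $K$ distinct members of the same Gaussian family, with positive weights. For $\eta=(u_k,\theta_k)_{k\le K}$, a parameter of dimension $q=Kp+K-1$, put

$$f_\eta=\sum_{k\le K}u_k\varphi_{\theta_k},\qquad \pi_k(y;\eta)=u_k\varphi_{\theta_k}(y)/f_\eta(y).$$

True values carry a circle: $\eta^\circ$, $f^\circ$, $\pi_k^\circ$, $\mathbf c^\circ$.

Let $\omega=\sum_{j>K}w_j$ and $u=(w_1,\dots,w_K)/(1-\omega)$. We assume two conditions on the weights.

- **(W1)** There are $u_0,C>0$ such that $\Pi(w_K\ge u_0,\ \omega\le t)\ge t^C$ for all small $t$.
- **(W2)** There is a positive, continuous, symmetric function $\rho$ on the open simplex such that, given $w_K>0$ and $(w_j)_{j>K}$, the density of $u$ is proportional to $\rho$ on $\{u_1\ge\dots\ge u_K\ge w_{K+1}/(1-\omega)\}$.

The Dirichlet and Pitman-Yor processes satisfy both for every $K$, so $K$ need not be known.

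### 2.2 Point estimates and credible balls

Let $\hat{\mathbf c}$ have cells $G_1,\dots,G_L$, and form the table $T_{jl}=N^{-1}\#\{n\in G_l:c_n=j\}$. A subscript $+$ denotes summation, and $\mathrm H$ denotes entropy in natural units. Then

$$\mathrm{VI}(\mathbf c,\hat{\mathbf c})=\sum_j\Lambda(T_{j\cdot})-\mathrm H(T_{+\cdot}),\qquad \Lambda(v)=v_+\log\frac1{v_+}+2v_+\mathrm H\Big(\frac v{v_+}\Big).\tag{1}$$

The point estimate $\mathbf c^*$ minimizes $\mathbb E[\mathrm{VI}(\mathbf c,\cdot)\mid\mathcal D]$ over all partitions. For $\gamma\in(0,1)$, the radius $\epsilon^*$ is the least $\epsilon$ with $\Pi(\mathrm{VI}(\mathbf c,\mathbf c^*)\le\epsilon\mid\mathcal D)\ge1-\gamma$. The coverage is

$$\mathrm{cov}_N(\eta^\circ)=\mathbb P\big(\mathrm{VI}(\mathbf c^\circ,\mathbf c^*)\le\epsilon^*\big).$$

## 3 Coverage under the variation of information

We begin with some direct consequences of (1). Let $\Gamma(x,x')=(x+x')\log(x+x')-x\log x-x'\log x'$. This function is nonnegative, increasing and homogeneous of degree one. For $x+x'\le1$ it satisfies $x\log(x'/x)\le\Gamma(x,x')\le x\log(e/x)$.

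**Property 3.1.**

1. Clusters of $\mathbf c$ holding a total fraction $x$ of the observations contribute between $x\log(1/x)$ and $x\log(NL^2)$ to the sum in (1).
2. $\Lambda(\lambda v)=\lambda\Lambda(v)+v_+\lambda\log(1/\lambda)$.
3. Merging two cells of $\hat{\mathbf c}$ with columns $v,v'$ changes (1) by $\Gamma(v_+,v'_+)-2\sum_j\Gamma(v_j,v_j')$.
4. Changing one label changes (1) by $O(\log N/N)$.

The centre of the ball has a population counterpart. For a finite measurable partition $g$ of $\mathbb R^d$, let $T(g)_{kl}=\mathbb P(c_1^\circ=k,\ g(y_1)=l)$. Write $R(T)=\sum_k\Lambda(T_{k\cdot})-\mathrm H(T_{+\cdot})$ and $R^*=\inf_gR(T(g))$. Up to a constant, this is an instance of the deterministic information bottleneck of Strouse and Schwab (2017). Lemma S3 shows that the infimum is attained.

**Definition 3.2.** The truth is *regular* if $K\ge2$, the minimizing partition is unique up to labels and null sets, and either it has at least two cells or the true weights are not all equal.

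Uniqueness plays the same role as in Pollard's (1981) theorem on $k$-means. No separation of the components is assumed, and the minimizer need not have $K$ cells.

**Theorem 3.3 (Validity).** Let $K\ge2$, and assume (W1) and (W2).

(a) At every regular truth, $\liminf_N\mathrm{cov}_N(\eta^\circ)\ge1-\gamma$.

(b) For every probability density $\varpi$ on the $K$-component parameters,
$$\liminf_N\int\mathrm{cov}_N(\eta)\,\varpi(\eta)\,d\eta\ge1-\gamma.$$

(c) Suppose also that $\Pi(\omega>N^{-1/2}\log^{-2}N\mid\mathcal D)\to0$ in probability, at $\eta^\circ$ in (a) or at $\varpi$-almost every truth in (b). Then the corresponding limit exists and equals $1-\gamma$.

The density $\varpi$ is unrelated to the prior. Part (b) therefore rules out persistent undercoverage on any set of truths of positive measure. It does not follow from Bayesian calibration, since a DP gives probability zero to finite mixtures. Nor is validity obtained by making the ball trivial: by (S5) below, its radius stays bounded, while the space of partitions has diameter $\log N$.

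For the DP we can identify the limit.

**Theorem 3.4 (Dirichlet process).** Let $P\sim\mathrm{DP}(\alpha P_0)$.

(a) Let $\alpha$ have a gamma prior and let $K\ge2$. Then $\mathrm{cov}_N(\eta^\circ)\to1-\gamma$ at every regular truth, and $\int\mathrm{cov}_N\,\varpi\to1-\gamma$ for every density $\varpi$. At every truth, $\epsilon^*\to R^*$ in probability, while every data-dependent partition $\mathbf c'$ satisfies $\mathrm{VI}(\mathbf c^\circ,\mathbf c')\ge R^*-o_{\mathbb P}(1)$.

(b) Let $\alpha$ be fixed. Then $\mathrm{cov}_N(\eta^\circ)\to1$ for every $K\ge1$, every truth and every $\gamma\in(0,1)$.

Part (a) covers the model used in the simulations of Wade and Ghahramani. In that model, no confidence ball, however centred, has a smaller limiting radius. Part (b) shows that the hyperprior matters: without it, even a 1% credible ball contains the truth with probability tending to one.

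## 4 A comparison with Binder's loss

The normalized Binder loss is $\tilde{\mathrm B}(\mathbf c,\hat{\mathbf c})=\sum_jT_{j+}^2+\sum_lT_{+l}^2-2\sum_{j,l}T_{jl}^2$. Its credible ball is defined as above, with $\tilde{\mathrm B}$ determining both the centre and the radius.

Splitting a large cluster at random increases the VI from a centre with boundedly many cells, by Property 3.1(2). The same operation can decrease Binder's loss. Posterior draws are then closer to the centre than the truth is.

**Theorem 4.1.** Let $K=3$, and suppose that $\mathbb E|\pi_k^\circ(y_1)-1/3|<1/200$ for each $k$. Fit four components with Dirichlet$(\beta,\beta,\beta,\beta)$ weights. For all sufficiently large $\beta$ and every $\gamma\in(0,1)$, the coverage of the Binder ball tends to zero, while that of the VI ball tends to one.

The hypothesis describes a nonempty open set of truths, and the prior satisfies (W1) and (W2). Theorem 3.3 thus depends on the choice of loss.

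## 5 Examples

### 5.1 Priors

Consider the Pitman-Yor process with discount $\sigma\in[0,1)$ and mass $\alpha>-\sigma$; the DP is the case $\sigma=0$. Its stick-breaking variables are independent, with $V_j\sim\mathrm{Beta}(1-\sigma,\alpha+j\sigma)$. The event that $V_1,\dots,V_{K-1}\in[1/3,2/3]$ and $V_K\ge1-t$ has probability of order $t^{\alpha+K\sigma}$, which gives (W1).

The ranked weights are also the normalized points of a Poisson process, reweighted by a function of their sum (Pitman and Yor, 1997). The intensity is proportional to $s^{-1-\sigma}$, or to $s^{-1}e^{-s}$ when $\sigma=0$. Conditioning on the sum and on all but the $K$ largest points gives (W2) with $\rho(u)=\prod_ku_k^{-1-\sigma}$. Since $\rho$ does not involve $\alpha$, both conditions survive any proper prior on $\alpha$.

Symmetric Dirichlet$(\beta)$ weights on $J\ge K$ components satisfy (W1), with a probability of order $t^{\beta(J-K)}$, and (W2), with $\rho(u)=\prod_ku_k^{\beta-1}$. The same holds for random $J$ with $\Pi(J\ge K)>0$. When $J=K$, Theorem 3.3(c) applies.

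### 5.2 Two components

Let $K=2$. Among any three cells, two have the same majority component, say the first. For their columns, $\Gamma(v_+,v'_+)\le2\Gamma(v_1,v_1')$ and $\Gamma(v_2,v_2')>0$, so merging them lowers $R$. By Lemma S3(b), every minimizer is therefore trivial or thresholds $\pi_1^\circ$. Regularity becomes a question about a function of one variable.

For instance, take equal weights, identity covariances and means $\pm\tau e_1$. Write $\mathrm H_2$ for binary entropy and $\bar\Phi$ for the normal tail. Thresholding the first coordinate at $s$ gives

$$R=\mathrm H_2(\bar\Phi(\tau-s))+\mathrm H_2(\bar\Phi(\tau+s))+\log2-\mathrm H(T_{+\cdot}).$$

For large $\tau$, $R^*$ is small, so both $\tau-s$ and $\tau+s$ are large at a minimizer. There $\mathrm H_2\circ\bar\Phi$ is strictly convex. Also $\mathrm H(T_{+\cdot})\le\log 2$, with equality at $s=0$. Hence $s=0$ is the unique minimizer, and the truth is regular.

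## 6 Discussion

A posterior can contain superfluous clusters and still give a valid confidence set for the whole partition. The results support two choices made by Wade and Ghahramani: the VI as the metric, and a prior on the DP mass.

The guarantees are not uniform in the truth. Replace component $k$ by two halves at distance $1/N$. The law of the data changes by $o(1)$, but the distance from the true partition to the centre increases by $u_k^\circ\log2+o_{\mathbb P}(1)$, so the ball of Theorem 3.4(a) misses it.

Our results concern well-specified Gaussian kernels, the exact posterior and the exact minimizer $\mathbf c^*$. We have not determined whether almost every truth is regular.

# Supplementary Material

## S1 Notation and a transfer lemma

The positive constants $C$ and $\kappa$ may change from line to line, and $\mathrm{pl}$ denotes a fixed power of $\log N$. Put $\delta_N=(\log N/N)^{1/2}$. Let $f_P=\sum_jw_j\varphi_{\theta_j}$, and write $F_P\chi$, $F_\eta\chi$, $F^\circ\chi$ for the integrals of $\chi$ against $f_P$, $f_\eta$, $f^\circ$. Given $(P,\mathcal D)$, the labels are independent, with probabilities $p_{nj}=w_j\varphi_{\theta_j}(y_n)/f_P(y_n)$.

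Fix $r_N=C\sqrt{\log N}$ with $F^\circ(|y|>r_N)\le N^{-2}$. We may assume that every $|y_n|\le r_N$.

Exponentials of complex polynomials with pairwise nonconstant differences are linearly independent over the polynomials. In particular, the partial derivatives of $f_\eta$ are linearly independent. Thus the Fisher information $I$ at $\eta^\circ$ is invertible. So is the derivative of $\eta\mapsto F_\eta\chi_0$ at $\eta^\circ$, where $\chi_0=\nabla_\eta f_{\eta^\circ}$ is a bounded function.

Near $\eta^\circ$, the $\eta$-derivatives of order $i\ge1$ of $\log f_\eta(y)$ and $\pi_k(y;\eta)$ are $O((1+|y|^2)^i)$. Let $\dot\ell$ be the score and $S_N=N^{-1/2}\sum_n\dot\ell(y_n)$. Taylor expansion gives, uniformly in $|h|\le\log N$,

$$\sum_n\log\frac{f_{\eta^\circ+h/\sqrt N}}{f^\circ}(y_n)=h^TS_N-\tfrac12h^TIh+o_{\mathbb P}(1).\tag{S1}$$

Let $\mathbb Q$ be the joint law of $P$, the labels and the data under the Bayesian model. Put $\mathcal L(P)=\prod_n(f_P/f^\circ)(y_n)$ and $Z_N=\int\mathcal L\,d\Pi$. For any event $B$ and any data event $E$,

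$$\mathbb E_{\mathbb P}\big[Z_N\,\Pi(B\mid\mathcal D)\,1_E\big]=\mathbb Q(B\cap E).\tag{S2}$$

Say that a statement holds *a posteriori* if its posterior probability is $1-O(1/N)$ on data events whose $\mathbb P$-probability tends to one. The next lemma is a standard device (see Ghosal and van der Vaart, 2017, Chapter 8).

**Lemma S1.** There is a constant $A$ such that $B_N^c$ holds a posteriori whenever $\mathbb Q(B_N\cap E_N)=O(N^{-A})$ for some data events with $\mathbb P(E_N)\to1$.

*Proof.* Let $\eta$ collect the $K$ largest atoms and their normalized weights, suitably ordered. By (W1) and (W2), the set $\{\omega\le1/N,\ |\eta-\eta^\circ|\le N^{-1/2}\}$ has prior mass at least $N^{-C}$. On it $f_P\ge(1-1/N)f_\eta$, so $\log\mathcal L\ge-O_{\mathbb P}(1)$ uniformly, by (S1). Hence, for some $A$, $Z_N\ge N^{2-A}$ with probability tending to one. Apply (S2) and Markov's inequality. ∎

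Applying Hoeffding's inequality under both $\mathbb P$ and $\mathbb Q$ shows that, for any deterministic bounded $\chi_N$, a posteriori

$$|F_P\chi_N-F^\circ\chi_N|\le C\|\chi_N\|_\infty\delta_N.\tag{S3}$$

## S2 The posterior labels

Infinite location-scale mixtures are not identifiable, so convergence of the density does not by itself locate the atoms. The next lemma does so using the randomness of the prior atoms.

Let $O=\{n:f^\circ(y_n)<N^{-3/5}\}$. Since $\mathbb E|O|\le\mathrm{pl}\,N^{2/5}$, we may assume that $|O|\le N^{0.41}$.

**Lemma S2.** There are $m$ and $b\in(0,1/10)$, depending only on $A$, $\eta^\circ$ and $P_0$, for which the following holds a posteriori. There are disjoint sets $J_1,\dots,J_K$, with at most $m$ indices in total, such that

$$|\theta_j-\theta_k^\circ|\le N^{-b}\quad(j\in J_k),\qquad\Big|\sum_{j\in J_k}w_j-u_k^\circ\Big|\le N^{-b}.$$

With $\lambda_j=w_j/\sum_{i\in J_k}w_i$, we also have

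$$p_{nj}\ge(1-N^{-b})\lambda_j\pi_k^\circ(y_n)\qquad(j\in J_k,\ n\notin O).\tag{S4}$$

*Proof.* Call an atom *large* if $w_j\ge N^{-1/4}$, and *narrow* if $\Sigma_j$ has an eigenvalue below $\log^{-2}N$.

*Step 1: the range of the large atoms.* Under $P_0$, $\operatorname{tr}\Sigma^{-1}$ has an exponential tail, so $P_0(\text{narrow})\le Ce^{-\kappa\log^2N}$. Markov's inequality and Lemma S1 show that, a posteriori,

$$\sum_{j\text{ narrow}}\Big(w_j+\sum_np_{nj}\Big)\le1/N.$$

By (S3), $F_P(|y|>r_N)\le C\delta_N$. Each large atom therefore gives probability $o(1)$ to $\{|y|>r_N\}$. It follows that $|\mu_j|\le r_N$ and $\|\Sigma_j\|\le r_N^2$. For such atoms, truncating any fixed moment at $|y|\le\log^2N$ changes it by less than any power of $1/N$.

*Step 2: there are boundedly many large atoms.* We use the van der Corput-Vinogradov bound (Arkhipov, Chubarikov and Karatsuba, 2004, Chapter 1). If $Q$ is a real polynomial of degree at most $\nu$, and $\|Q\|$ is the largest modulus of its nonconstant coefficients, then $|\int_0^1e^{iQ}|\le C_\nu\|Q\|^{-1/\nu}$.

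Rescaling gives $|\int_0^te^{iQ}|\le C(1+|t|)\|Q\|^{-1/\nu}$. Integration by parts then gives $|\mathbb Ee^{iQ(X)}|\le C\|Q\|^{-1/\nu}$ for standard normal $X$.

Let $\mathsf M(\theta)\in\mathbb R^\nu$ list the first $\nu$ moments of the first coordinate under $\varphi_\theta$, and put $m=\nu^2+1$. Suppose that the first $m$ atoms are large. By Step 1 and (S3) for truncated moments, a posteriori

$$V=\sum_{j\le m}w_j\mathsf M(\theta_j)$$

lies within $N^{-2/5}$ of a point determined by the weights and the atoms with $j>m$.

Under the prior, condition on those variables and on $\Sigma_1,\dots,\Sigma_m$, taken non-narrow and of norm at most $r_N^2$. The first coordinate of $\mu_j$ is a constant plus $s_jX_j$, where the $X_j$ are independent standard normal and $1/\mathrm{pl}\le s_j\le\mathrm{pl}$. The $i$th moment is a monic polynomial of degree $i$ in this coordinate. So the nonconstant coefficients of $\xi^T\mathsf M(\theta_j)$, as a polynomial in $X_j$, are obtained from $\xi$ by a triangular matrix whose inverse has norm at most $\mathrm{pl}$. Therefore

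$$|\mathbb Ee^{i\xi^TV}|\le\min\big\{1,\ (\mathrm{pl}\,N^{1/4}/|\xi|)^{m/\nu}\big\}.$$

Since $m/\nu>\nu$, Fourier inversion bounds the density of $V$ by $\mathrm{pl}\,N^{\nu/4}$. Any ball of radius $N^{-2/5}$ thus has probability at most $\mathrm{pl}\,N^{-3\nu/20}$. Take $\nu>20A/3$. By Lemma S1, a posteriori there are fewer than $m$ large atoms.

*Step 3: the other atoms have little mass.* Let $x$ be their total weight. Since $\Sigma_{11}$ is inverse gamma, the prior predictive probability of $\{|y|>r_N\}$ is at least $1/\mathrm{pl}$. Given the weights, Hoeffding's inequality yields

$$F_P(|y|>r_N)\ge x/\mathrm{pl}-N^{-1/10},$$

except with prior probability at most $\exp(-2N^{1/20})$. Hence $x\le\mathrm{pl}\,N^{-1/10}$ a posteriori. By (S3), each fixed moment of $\sum_{j\text{ large}}w_j\varphi_{\theta_j}$ is then within $\mathrm{pl}\,N^{-1/10}$ of the true moment.

*Step 4: locating the large atoms.* We use an algebraic argument in the spirit of Belkin and Sinha (2010). Pad the list of large atoms with zero weights to length $m$. The differences between its moments and the true moments are polynomials in $(w_j,\theta_j)_{j\le m}$.

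At a common complex zero of these polynomials, the moment generating functions agree. Linear independence of exponentials then gives $\sum_jw_j\delta_{\theta_j}=\sum_ku_k^\circ\delta_{\theta_k^\circ}$. So, for any polynomial $Q$, Hilbert's Nullstellensatz expresses a power of

$$\sum_jw_jQ(\theta_j)-\sum_ku_k^\circ Q(\theta_k^\circ)$$

as a finite combination of moment differences with polynomial coefficients. All variables are bounded by $\mathrm{pl}$, so the displayed quantity is $O(N^{-b_1})$ for some $b_1>0$.

Take $Q=\prod_k|\theta-\theta_k^\circ|^2$. Then the large atoms farther than $N^{-b_1/4}$ from every true atom have total weight $O(N^{-b_1/2})$. Assign the others to $J_k$ according to the nearest true atom. Taking $Q=\prod_{i\ne k}|\theta-\theta_i^\circ|^2$ gives the claim about the weight of $J_k$.

*Step 5: the labels.* Tile $\mathbb R^d$ by cubes of volume $N^{-1/10}$, and consider those cubes $U$ that meet $\{f^\circ\ge N^{-3/5}\}$. There are polynomially many. On each, $f^\circ$ is constant up to a factor $1+\mathrm{pl}\,N^{-1/(10d)}$, and $F^\circ(U)\ge N^{-7/10}/2$. Chernoff bounds under $\mathbb P$ and $\mathbb Q$, with errors $\exp(-\kappa N^{1/10})$, show that a posteriori

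$$F_P(U)\le(1+3N^{-1/10})F^\circ(U)\quad\text{for all these }U.$$

For a non-narrow atom and $y,y'\in U$,

$$\varphi_\theta(y)\le(1+\mathrm{pl}\,N^{-1/(10d)})\varphi_\theta(y')+1/N.$$

Indeed, if $\varphi_\theta(y)>1/N$, then the Mahalanobis norm of $y-\mu$ is $O(\sqrt{\log N})$, and that of $y-y'$ is at most $\mathrm{pl}\,N^{-1/(10d)}$.

Average over $y'\in U$, sum over atoms, and use Step 1 for the narrow ones. This gives $f_P(y_n)\le(1+N^{-1/(20d)})f^\circ(y_n)$ for $n\notin O$. Finally, Step 4 gives $\varphi_{\theta_j}(y_n)/\varphi_{\theta_k^\circ}(y_n)=1+O(\mathrm{pl}\,N^{-b_1/4})$ for $j\in J_k$. This proves (S4) for small enough $b$. ∎

Define *split labels* by drawing $k$ from $\pi^\circ(y_n)$ and then $j\in J_k$ with probability $\lambda_j$, independently over $n$. By (S4), they can be coupled with the posterior labels so that the expected fraction of disagreements is $O(N^{-b})$.

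For a data-dependent partition $\mathbf c'$ with cells $G_l$, put $T^\circ_{kl}(\mathbf c')=N^{-1}\sum_{n\in G_l}\pi_k^\circ(y_n)$. The table of the split labels has entries $\lambda_jT^\circ_{kl}$, up to errors of standard deviation at most $N^{-1/2}$. Property 3.1(2) and (4) therefore give

$$\mathrm{VI}(\mathbf c,\mathbf c')=R(T^\circ(\mathbf c'))+\Xi(P)+o(1),\qquad\Xi(P)=\sum_ku_k^\circ\,\mathrm H\big((\lambda_j)_{j\in J_k}\big)\le\log m.\tag{S5}$$

The error tends to zero in posterior $L^1$, uniformly over $\mathbf c'$ with a bounded number of cells. On the exceptional event of Lemma S2 we set $\Xi=0$; this event contributes $O(\log N/N)$.

## S3 The centre of the ball

The functions $\pi_k^\circ$ are positive, so the law of large numbers gives the following fact.

**(F)** For every $x>0$ there is $\kappa>0$ such that, with probability tending to one, every set of at least $xN$ observations contains $xN/2$ at which $\min_k\pi_k^\circ\ge\kappa$.

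Let $\hat{\mathbf c}$ be obtained from $\mathbf c^*$ by merging all cells with fewer than $\sqrt N$ points into the largest cell. Write $T^\circ=T^\circ(\hat{\mathbf c})$.

**Lemma S3.**

(a) There is $x_0>0$ such that, with probability tending to one, every cell of $\hat{\mathbf c}$ has at least $x_0N$ points and $\mathrm{VI}(\hat{\mathbf c},\mathbf c^*)\le N^{-0.58}$.

(b) The infimum $R^*$ is attained, and the distance from $T^\circ$ to the set of minimizing tables tends to zero in probability. Every minimizer $g$, with table $T$, almost everywhere selects the unique $l$ minimizing
$$s_l(y)=\sum_k\pi_k^\circ(y)(\log T_{+l}-2\log T_{kl}).$$

(c) If the minimizer $g$ is unique, then after relabelling $\hat c_n=g(y_n)$ for all but $o_{\mathbb P}(N)$ indices.

*Proof.* (a) The entropy of a partition is its distance from the one-cell partition. By the triangle inequality, optimality of $\mathbf c^*$ and (S5),

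$$\mathrm H(\mathbf c^*)\le2\,\mathbb E[\mathrm H(\mathbf c)\mid\mathcal D]\le C.$$

So the largest cell $G'$ of $\mathbf c^*$ has at least $e^{-C}N$ points.

By (S4) and (F), every atom with $\lambda_j\ge1/(20m)$ receives at least $\kappa N$ points of $G'$, with conditional probability $1-o(1)$. Each $n\notin O$ is assigned to such an atom with probability at least $0.95-o(1)$. Hence, with posterior probability at least $0.9$, the cluster of $n$ contains $\kappa N$ points of $G'$.

Let $G$ be another cell, of size $xN<\kappa N$, with at most a tenth of its points in $O$. By Property 3.1(3), merging $G$ into $G'$ changes the expected loss by at most

$$x\log(e/x)-2(0.9)^2x\log(\kappa/x).$$

This is negative for $x$ below some constant $x_0$, which would contradict optimality. So each cell smaller than $x_0N$ has more than a tenth of its points in $O$. These cells contain at most $10N^{0.41}$ points in total, and Property 3.1(4) proves (a).

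(b) Compare $\mathbf c^*$ with the partition induced by any fixed $g$. The term $\Xi$ in (S5) is the same for both, so $R(T^\circ)\le R^*+o_{\mathbb P}(1)$.

Fix $L\ge1/x_0$, and pad tables with zero columns. The set $\mathcal T$ of population tables with $L$ columns is compact and convex, because the component laws are nonatomic (Dvoretzky, Wald and Wolfowitz, 1951). For every matrix $\xi$,

$$\langle\xi,T^\circ\rangle\le\frac1N\sum_n\max_l\sum_k\xi_{kl}\pi_k^\circ(y_n).$$

The right side converges to the support function of $\mathcal T$, uniformly on $|\xi|\le1$. Thus $\operatorname{dist}(T^\circ,\mathcal T)\to0$, and continuity of $R$ proves the first two claims.

Let $T=T(g)$ be a minimizer with its zero columns removed. Its entries are positive. By first-order optimality on the convex set of tables of that size, $g$ minimizes $\mathbb E\,s_{g(y_1)}(y_1)$, so it minimizes $s_l(y)$ almost everywhere.

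If $s_l=s_{l'}$ on a set of positive measure, analyticity and linear independence give $T_{kl}/\sqrt{T_{+l}}=T_{kl'}/\sqrt{T_{+l'}}$ for all $k$. Summing over $k$ shows that the two columns are equal. Merging them would lower $R$ by $2T_{+l}\log2$. Ties therefore have probability zero.

(c) By (a) and (b), with probability tending to one $\hat{\mathbf c}$ has as many cells as $g$, and $T^\circ\to T(g)$ after relabelling. Hence

$$\frac1N\sum_n\big\{s_{\hat c_n}(y_n)-\min_ls_l(y_n)\big\}\to0.$$

The minimum is almost surely strict, so the fraction of disagreements tends to zero. ∎

## S4 Proof of Theorem 3.3

By Lemma S3(a) and (F), the table $T^\circ$ has bounded size and entries bounded away from zero. The function $\Psi(T)=\sum_{k\le K}\Lambda(T_{k\cdot})$ is smooth near $T^\circ$, with gradient

$$\psi_{kl}=\log T^\circ_{k+}-2\log T^\circ_{kl}-1.$$

Define $\Delta(\mathbf c)=\sqrt N\{\mathrm{VI}(\mathbf c,\hat{\mathbf c})-R(T^\circ)\}$, and put

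$$a_N=\frac1N\sum_{n,k}\psi_{k\hat c_n}\nabla_\eta\pi_k(y_n;\eta^\circ),\qquad\sigma_N^2=\frac1N\sum_n\operatorname{Var}_{\mathbb P}(\psi_{c_n^\circ\hat c_n}\mid\mathcal D),$$

$$e_N=a_N^TI^{-1}S_N,\qquad v_N^2=\sigma_N^2+a_N^TI^{-1}a_N.$$

These four quantities are bounded in probability. Approximations of laws below are in the bounded Lipschitz metric, with error $o_{\mathbb P}(1)$, unless stated otherwise.

Given the data, the true labels are independent and their table has mean $T^\circ$. By Taylor expansion and the central limit theorem for bounded summands,

$$\Delta(\mathbf c^\circ)\mid\mathcal D\quad\text{is approximately}\quad\mathrm N(0,\sigma_N^2).\tag{S6}$$

For a posterior draw, let $D=\{n:c_n>K\}$, $\hat\omega=|D|/N$ and $\mathcal E=\sum_{j>K}\Lambda(T_{j\cdot})$. Bernstein's inequality under $\mathbb Q$ and Property 3.1(1) give, a posteriori,

$$|\hat\omega-\omega|\le\omega/2+N^{-3/4},\qquad\hat\omega\log(1/\hat\omega)\le\mathcal E\le C\hat\omega\log N.\tag{S7}$$

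**Lemma S4.** Let $t_N=N^{-1/2}(\log N)^{-1/4}$.

(a) For every $M$, $\Pi(\omega\ge t_N,\ \Delta(\mathbf c)\le M\mid\mathcal D)\to0$ in probability.

(b) On $\{\omega<t_N\}$, outside an event of vanishing posterior probability, $\Delta(\mathbf c)=Y+\sqrt N\mathcal E+o(1)$. The subprobability law $\Pi(Y\in\cdot\,,\ \omega<t_N\mid\mathcal D)$ is approximately $\Pi(\omega<t_N\mid\mathcal D)\,\mathrm N(e_N,v_N^2)$.

*Proof.* Fix a small constant $\omega_0$. Since $\mathrm H(\lambda)\ge1-\max_j\lambda_j$, we have $\Xi(P)\ge\omega-o(1)$. So (S5) proves (a) on $\{\omega\ge\omega_0\}$.

Suppose that $\omega<\omega_0$. Then each $J_k$ contains exactly one of the $K$ largest atoms. Order these accordingly, and let $\eta$ collect them and their normalized weights. We have $|\eta-\eta^\circ|\le C\omega_0+o(1)$. The inverse function theorem and (S3) for $\chi_0$ improve this, a posteriori, to

$$|\eta-\eta^\circ|\le C(\omega+\delta_N).\tag{S8}$$

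Replace the labels in $D$ by fresh draws from $\pi(y_n;\eta)$. Given $P$, the data and $D$, all the resulting labels are independent with laws $\pi(y_n;\eta)$. Let $\bar T$ be their table and put $Y=\sqrt N\{\Psi(\bar T)-\Psi(T^\circ)\}$.

With probability tending to one, $|\bar T-T^\circ|\le C(\omega+\delta_N)$. The first $K$ rows of the original table differ from $\bar T$ by at most $\hat\omega$. For small $\omega_0$, all these tables lie in a fixed region where $\Psi$ is Lipschitz, so

$$\Delta(\mathbf c)=Y+\sqrt N\mathcal E+O(\sqrt N\hat\omega),\qquad|Y|\le C\sqrt N(\omega+\delta_N).$$

If $t_N\le\omega<\omega_0$, then $\omega/3\le\hat\omega\le2\omega$, and

$$\Delta(\mathbf c)\ge\sqrt N\big\{\hat\omega\log(1/\hat\omega)-C\hat\omega-C\delta_N\big\}\ge\kappa(\log N)^{3/4}-C(\log N)^{1/2}.$$

Here $C$ does not depend on $\omega_0$, which we take small enough that $\log(1/\hat\omega)\ge2C$. This proves (a).

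Now let $\omega<t_N$, so that $\sqrt N\hat\omega\to0$ and $|\eta-\eta^\circ|\le C\delta_N$. We first show that the points of $D$ have a negligible effect on the score.

Put $\chi(y)=(1+|y|^2)^4\,1\{|y|\le\log N\}$. Under $\mathbb Q$, given such a $P$, the variables $\chi(y_n)1\{n\notin D\}$ are i.i.d. and bounded by $\mathrm{pl}$, with bounded variance and mean $F^\circ\chi+O(\delta_N)$. By Bernstein's inequality and Lemma S1, their average is a posteriori at least $F^\circ\chi-C\delta_N$. Under $\mathbb P$, the average of all the $\chi(y_n)$ is at most $F^\circ\chi+\delta_N$ with probability tending to one. Thus $\sum_{n\in D}\chi(y_n)\le CN\delta_N$, and Hölder's inequality gives

$$\sum_{n\in D}|\dot\ell(y_n)|\le C(Nt_N)^{3/4}(N\delta_N)^{1/4}=C\sqrt N(\log N)^{-1/16}.\tag{S9}$$

Condition on the data, on $(w_j,\theta_j)_{j>K}$, and on $D$ with its labels. These determine whether $\omega<t_N$, $|D|\le2Nt_N$ and (S9) hold; assume that they do. Condition also on $|h|\le C\sqrt{\log N}$, where $h=\sqrt N(\eta-\eta^\circ)$. By (S8), this discards only $O(1/N)$ of the posterior mass. By (W2), the density of $\eta$ is now proportional to

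$$\rho(u)\prod_kp_0(\theta_k)\prod_{n\notin D}f_\eta(y_n).$$

The prior factor is constant up to a factor $1+o(1)$. By (S1), the log-likelihood is $h^TS_N'-h^TIh/2+o(1)$ up to a constant, where $S_N'=N^{-1/2}\sum_{n\notin D}\dot\ell(y_n)$. The second-order terms from $D$ are $O(\mathrm{pl}\,|D|/N)$ and are included in the error. By (S9), $S_N'=S_N+o(1)$.

So the conditional law of $h$ is within $o(1)$ of $\mathrm N(I^{-1}S_N,I^{-1})$ in total variation, uniformly in the conditioning variables. Given $h$, Taylor expansion and the central limit theorem show that $Y$ is approximately $\mathrm N(a_N^Th,\sigma_N^2)$. Integrating over $h$ proves (b). ∎

*Proof of Theorem 3.3.* First, $\sigma_N$ is bounded away from zero if the truth is regular or its weights are not all equal. Otherwise, (F), Lemma S3(b) and compactness would give a minimizing table in which $T_{kl}^2/u_k^\circ$ does not depend on $k$. Its row sums then force equal weights, and $R(T)=\log K+\mathrm H(T_{+\cdot})$. The one-cell partition has value $\log K$, so $T$ has one column. This case was excluded.

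Let $z$ be the $1-\gamma$ standard normal quantile. By Lemma S3(a), replacing $\mathbf c^*$ by $\hat{\mathbf c}$ changes every distance by $o(N^{-1/2})$. Since $\mathcal E\ge0$, Lemma S4 gives

$$\sqrt N\{\epsilon^*-R(T^\circ)\}\ge e_N+zv_N-o_{\mathbb P}(1).$$

With $X$ an independent standard normal variable, (S6) now yields

$$\mathrm{cov}_N(\eta^\circ)\ge\mathbb P(\sigma_NX-e_N\le zv_N)-o(1).\tag{S10}$$

Under the hypothesis of (c), (S7) gives $\sqrt N\mathcal E\to0$ in posterior probability, and both inequalities become asymptotic equalities. It remains to evaluate the probability in (S10).

At a regular truth, Lemma S3(c) shows that $a_N$ and $\sigma_N$ converge to constants. Since $S_N$ converges in law to $\mathrm N(0,I)$, the variable $(\sigma_NX-e_N)/v_N$ is asymptotically standard normal. This proves (a) and its version in (c).

For (b), approximation in $L^1$ by finite mixtures reduces the claim to a continuous $\varpi$ supported in a small closed ball on which $\eta$ is identifiable. Draw $\eta^\circ$ from $\varpi$. Its weights are almost surely not all equal, so (S10) can be integrated, by bounded convergence.

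Let $\hat\eta$ be the maximum likelihood estimate on the ball. Then $I^{-1}S_N=\sqrt N(\hat\eta-\eta^\circ)+o_{\mathbb P}(1)$. The parametric Bernstein-von Mises theorem (van der Vaart, 1998, Theorem 10.1) applies with prior $\varpi$. It says that the conditional law of $\sqrt N(\hat\eta-\eta^\circ)$ given the data approaches $\mathrm N(0,I(\hat\eta)^{-1})$ in total variation.

Replacing $\eta^\circ$ by $\hat\eta$ in $a_N$, $\sigma_N$ and $v_N$ changes them by $o_{\mathbb P}(1)$ and makes them functions of the data alone. So $(\sigma_NX-e_N)/v_N$ is asymptotically standard normal given the data, whether or not the centre converges. This proves (b) and its version in (c). ∎

## S5 Proof of Theorem 3.4

Under $\mathrm{DP}(\alpha P_0)$, a size-biased atom has weight $\mathrm{Beta}(1,\alpha)$ and location $P_0$. The renormalized remainder is again $\mathrm{DP}(\alpha P_0)$, and the three are independent (Pitman and Yor, 1997). Let $P^{(j)}$ be the renormalized remainder after deleting atom $j$. Then, for every nonnegative $G$,

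$$\mathbb E\sum_jG(w_j,\theta_j,P^{(j)})=\iint\mathbb E\,G(s,\theta,P)\,\frac{\alpha(1-s)^{\alpha-1}}s\,ds\,P_0(d\theta).\tag{S11}$$

*Proof of (a).* We verify the hypothesis of Theorem 3.3(c) by comparing prior masses with a sharp lower bound on $Z_N$, as Rousseau and Mengersen (2011) did for overfitted mixtures.

An ordered choice of $K$ atoms writes $P=(1-x)\sum_ku_k\delta_{\theta_k}+xP'$. Iterating (S11) shows that, given $\alpha$, these choices have intensity

$$\alpha^Kx^{\alpha-1}(1-x)^{-1}\prod_k\frac{p_0(\theta_k)}{u_k}\,dx\,d\eta,$$

with $P'\sim\mathrm{DP}(\alpha P_0)$ independent of $(x,\eta)$.

If the gamma prior has shape $a_0$ and rate $b_0$, put

$$W(t)=\mathbb E[\alpha^{K-1}e^{-\alpha t}]=C(b_0+t)^{-(a_0+K-1)},\qquad\varrho_N=N^{-q/2}W(\log N).$$

The set used in Lemma S1 has prior mass of order $\varrho_N$. Hence $\varrho_N/Z_N=O_{\mathbb P}(1)$.

Choose the heaviest atom from each $J_k$. Then $x\ge\omega$, the quantities $u_k$ and $1-x$ are bounded away from zero, and $\theta_k\to\theta_k^\circ$. At the true atoms, the span of the partial derivatives of $f_\eta$ does not depend on $u$. So $\eta\mapsto F_\eta\chi_0$ has invertible derivative on a compact set containing all these $\eta$. On that set its Jacobian is bounded below and its multiplicity is bounded.

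Fix $M$, and let $E$ be the event that the sample mean of $\chi_0$ is within $M/\sqrt N$ of $F^\circ\chi_0$. Hoeffding's inequality gives

$$\mathbb Q(E\mid P)\le C_M\exp\big(-\kappa N|F_P\chi_0-F^\circ\chi_0|^2\big).$$

For fixed $(x,P')$, a change of variables bounds the integral of this over $\eta$ by $C_MN^{-q/2}$. Therefore, for any set $\mathcal S$, the $\mathbb Q$-probability that $E$ occurs and such a choice of atoms has $(x,P')\in\mathcal S$ is at most

$$C_MN^{-q/2}\,\mathbb E\int_0^1\alpha^Kx^{\alpha-1}1_{\mathcal S}(x,P')\,dx.\tag{S12}$$

Fix $0<\zeta<b/2$. We bound the expectation in (S12) on three ranges of $x$.

*Range 1: $N^{-1/2}\log^{-2}N<x\le N^{-1/2+\zeta}$.* The expectation is

$$W\big((\tfrac12-\zeta)\log N\big)-W\big(\tfrac12\log N+2\log\log N\big)\le(C\zeta+o(1))\,W(\log N).$$

*Range 2: $N^{-1/2+\zeta}<x\le N^{-\zeta}$.* Here the chosen atoms are the $K$ largest, and (S8) gives $|\eta-\eta^\circ|\le Cx$.

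Take a Gaussian in the family other than the true components. Let $\chi_1$ be its $L^2$ projection onto the orthogonal complement of the $\varphi_{\theta_k^\circ}$ and their first derivatives. Then $\chi_1$ is bounded and nonzero, $F^\circ\chi_1=0$, and $F_\eta\chi_1=O(x^2)$. By (S3), a posteriori

$$|F_{P'}\chi_1|\le C(x+\delta_N/x)\le N^{-\zeta/2}.$$

The function $\theta\mapsto\int\chi_1\varphi_\theta$ is analytic and nonconstant, so its law under $P_0$ has no atoms. For $\alpha\le1$, the first stick-breaking weight of $P'$ is below $N^{-\zeta/4}$ with probability at most $N^{-\zeta/4}$. Conditioning on everything except the location of that atom shows that the last display has prior probability $o(1)$, uniformly in $\alpha\le1$. The expectation in (S12) is therefore at most

$$o(1)\,W(\zeta\log N)+CN^{-\zeta}=o(W(\log N)).$$

*Range 3: $x>N^{-\zeta}$.* The weight outside $\bigcup_kJ_k$ is at most $KN^{-b}\le x/2$. So $P'$ puts mass at least $1/2$ within $N^{-b}$ of the true atoms. By Markov's inequality, this has prior probability $O(N^{-b})$ for every $\alpha$. The expectation is again $o(W(\log N))$.

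Thus $\{\omega>N^{-1/2}\log^{-2}N\}$ is contained, a posteriori, in an event $B_N$ with $\mathbb Q(B_N\cap E)\le(C_M\zeta+o(1))\varrho_N$. By (S2), for any $s,t>0$,

$$\mathbb P\big(\Pi(B_N\mid\mathcal D)>t\big)\le\mathbb P(E^c)+\mathbb P(Z_N<s\varrho_N)+\frac{C_M\zeta+o(1)}{st}.$$

Choosing $M$ large, $s$ small and then $\zeta$ small verifies the hypothesis of Theorem 3.3(c) at every truth. The coverage statements follow. Lemmas S3 and S4 also give $\epsilon^*\to R^*$.

For the lower bound on the radius, note that (S5) and Lemma S3 use only the conclusion of Lemma S2. That conclusion holds trivially, with $\Xi=0$, for the prior concentrated at the true mixing measure. Hence

$$\min_{\mathbf c'}\mathbb E_{\mathbb P}[\mathrm{VI}(\mathbf c^\circ,\mathbf c')\mid\mathcal D]\to R^*.$$

By Property 3.1(4) and the Efron-Stein inequality, the conditional variance of $\mathrm{VI}(\mathbf c^\circ,\mathbf c')$ is $O(\log^2N/N)$ for every data-dependent $\mathbf c'$. The claim follows. ∎

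*Proof of (b).* Let $t=N^{-1/2}(\log N)^{-3/4}$ and $t'=(N\log N)^{-1/2}$. We show that $\Pi(\omega\le t\mid\mathcal D)\to0$ by inserting an atom with weight between $2t$ and $t'$.

Fix the data, and let $\mathcal A$ be the set of $P$ such that

$$\omega\le t,\qquad|\eta-\eta^\circ|\le C\delta_N,\qquad\sum_n\sum_{j>K}p_{nj}\le\sqrt N.$$

A posteriori, $\omega\le t$ implies $P\in\mathcal A$. The second condition is (S8). If the third failed, then $|D|>\sqrt N/2$ with conditional probability at least $1/2$, contrary to (S7).

Let $\Theta_1$ be a compact set of positive $P_0$-measure on which $\Sigma\prec\Sigma_1^\circ/2$. For $\theta\in\Theta_1$ and $\eta$ near $\eta^\circ$, the ratio $\varphi_\theta/f_\eta$ is bounded and has bounded derivatives in $(\theta,\eta)$. At $\eta^\circ$ its true mean is one. Hoeffding's inequality on a polynomial-size net gives, with probability tending to one,

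$$\sum_n\frac{\varphi_\theta}{f_\eta}(y_n)\ge N-CN\delta_N$$

for all $\theta\in\Theta_1$ and $|\eta-\eta^\circ|\le C\delta_N$.

For $P\in\mathcal A$ we have

$$\Big(1-\sum_{j>K}p_{nj}\Big)\frac{\varphi_\theta}{f_\eta}(y_n)\le\frac{\varphi_\theta}{f_P}(y_n)\le C,$$

so the same lower bound on the sum holds with $f_P$ in place of $f_\eta$. Using $\log(1+x)\ge x-x^2$ for small $|x|$, we obtain for $s\le t'$

$$\log\frac{\mathcal L((1-s)P+s\delta_\theta)}{\mathcal L(P)}\ge-CsN\delta_N-CNs^2\ge-C.$$

Apply (S11) with

$$G(s,\theta,P)=\mathcal L((1-s)P+s\delta_\theta)\,1\{2t\le s\le t',\ \theta\in\Theta_1,\ P\in\mathcal A\}.$$

At most one atom contributes on the left, because a contributing atom is the only one with weight in $[2t,t']$. Hence

$$Z_N\ge\kappa\log\frac{t'}{2t}\int_{\mathcal A}\mathcal L\,d\Pi,\qquad\text{so}\qquad\Pi(\mathcal A\mid\mathcal D)=O(1/\log\log N).$$

Thus $\omega>t$ with posterior probability tending to one. If $t<\omega<t_N$, then (S7) gives $\sqrt N\mathcal E\ge\kappa(\log N)^{1/4}$. Both parts of Lemma S4 now show that $\Delta(\mathbf c)\to\infty$ in posterior probability. Since $\Delta(\mathbf c^\circ)=O_{\mathbb P}(1)$ by (S6), the coverage tends to one. ∎

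## S6 Proof of Theorem 4.1

Represent the truth with four components by splitting the first into equal halves. The $1/N$-neighbourhood of this parameter has prior mass at least $\kappa_\beta N^{-(4p+3)}$, and $\log\mathcal L=O_{\mathbb P}(1)$ uniformly on it. So the constant $A$ of Lemma S1, and hence the exponent $b$ of Lemma S2, can be chosen independently of $\beta$.

The prior probability of $w_4<N^{-b/2}$ is $O(N^{-\beta b/2})$. For $\beta\ge2A/b$, it follows that $\omega=w_4\ge N^{-b/2}$ a posteriori. Lemma S4(a) and (S6) show that the coverage of the VI ball tends to one.

The weight outside $J_1\cup J_2\cup J_3$ is at most $3N^{-b}$, so all four atoms belong to this union. One $J_k$ thus has two atoms, with fractions $\lambda,1-\lambda\ge N^{-b/2}$.

Let $\mathbf c_B$ be the Binder estimate, with cells $G_l$, and let $T=T^\circ(\mathbf c_B)$. Within each cell, the average posterior co-clustering probability over pairs is at least $1/2$; otherwise dissolving the cell into singletons would lower the expected loss. If $|G_l|\ge N/7$, the coupling with split labels bounds this average by

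$$\sum_i\Big(\frac{T_{il}}{T_{+l}}\Big)^2+o(1)\le\max_i\frac{T_{il}}{T_{+l}}+o(1)\le\frac13+\frac7{200}+o(1)<\frac12.$$

So, with probability tending to one, every cell has fewer than $N/7$ points.

Changing one label changes $\tilde{\mathrm B}$ by at most $2/N$. The coupling error is therefore of order $N^{-b}$. Given $P$ and the data, both $\tilde{\mathrm B}(\mathbf c,\mathbf c_B)$ and $\tilde{\mathrm B}(\mathbf c^\circ,\mathbf c_B)$ have standard deviation $O(N^{-1/2})$.

Splitting component $k$ separates the pair $n,n'$ with probability $2\lambda(1-\lambda)\pi_k^\circ(y_n)\pi_k^\circ(y_{n'})$. This raises the loss by $2/N^2$ if the pair shares a cell of $\mathbf c_B$, and lowers it by $2/N^2$ otherwise. Summing over pairs,

$$\mathbb E[\tilde{\mathrm B}(\mathbf c,\mathbf c_B)\mid P,\mathcal D]-\mathbb E_{\mathbb P}[\tilde{\mathrm B}(\mathbf c^\circ,\mathbf c_B)\mid\mathcal D]=-2\lambda(1-\lambda)\Big(T_{k+}^2-2\sum_lT_{kl}^2\Big)+O(N^{-b}).$$

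The bracket is at least $T_{k+}(T_{k+}-2/7)\ge1/100$. The right side is therefore at most $-\kappa N^{-b/2}$, which dominates both standard deviations. Every fixed posterior quantile of the distance is thus smaller than $\tilde{\mathrm B}(\mathbf c^\circ,\mathbf c_B)$ with probability tending to one, and the coverage tends to zero. ∎
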